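\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\ug}{\underline{\mathfrak g}}
\newcommand{\og}{\overline{\mathfrak g}}
\newcommand{\uG}{\underline G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\title{Wave front sets and asymptotic cones without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

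\begin{document}

\begin{abstract}
Ciubotaru and Okada expressed the wave front set of a representation of a $p$-adic group through asymptotic cones in graded Lie algebras over the residue field. We give a short proof of their theorem, under the same hypotheses, which uses neither the homogeneity theorem of Waldspurger and DeBacker nor the parametrisation of nilpotent orbits. It follows one Moy--Prasad coset along one ray in the building.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, let $G$ be the group of $F$-points of a connected reductive $F$-group, and let $\g$ be its Lie algebra. We take $p$ large in the same sense as \cite{CO} (see Hypothesis \ref{hyp}), and we identify $\g^*$ with $\g$ by an invariant form $B$. By the theorem of Howe and Harish-Chandra \cite[Theorem 16.2]{HC}, the character of an irreducible smooth representation $(\pi,V)$ satisfies
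\begin{equation}\label{eq:lce}
\Theta_\pi(f)=\sum_{\cO}c_{\cO}(\pi)\,\mu_{\cO}\bigl(\FT(f\circ\exp)\bigr)
\end{equation}
for all $f\in C_c^\infty(G)$ supported in some unspecified neighbourhood of $1$. The sum is over the finitely many nilpotent $G$-orbits in $\g$. The invariant measure $\mu_\cO$ on $\cO$ is finite on compact subsets of $\g$ \cite{Rao}. Write $\cO\le\cO'$ if $\cO$ lies in the $p$-adic closure of $\cO'$. The \emph{wave front set} of $\pi$ is
$$\WF(\pi)=\max\{\cO: c_\cO(\pi)\neq0\}.$$

Extending the depth zero work of Barbasch and Moy \cite{BM}, Ciubotaru and Okada \cite{CO} showed how to read $\WF(\pi)$ from the spaces $V^{G_{x,r^+}}$, for any $r>0$ which is at least the depth $\rho(\pi)$. They construct graded generalised Gelfand--Graev characters, lift them to $G$, and substitute the lifts into \eqref{eq:lce}. The substitution is justified by the homogeneity theorem \cite{W1,D2}, which says that \eqref{eq:lce} holds on all of $\bigcup_xG_{x,\rho(\pi)^+}$. That theorem is the deep part of the argument, and it rests in turn on the parametrisation of nilpotent orbits in \cite{D1}.

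The proof given here needs \eqref{eq:lce} only in its original form. Everything else is proved below from the basic properties of Moy--Prasad filtrations and of $\mathfrak{sl}_2$-triples.

\subsection{Statement of the main result}

Let $\cB$ be the enlarged building of $G$. For $x\in\cB$ put $\ug_{x,s}=\g_{x,s}/\g_{x,s^+}$ and $\uG_x=G_{x,0}/G_{x,0^+}$. Let $\og_x=\bigoplus_{s\in\mathbb R/\mathbb Z}\ug_{x,s}$ be the associated graded Lie algebra over the residue field $\mathbb F_q$. We recall the objects that occur in the theorem.

\begin{definition}\label{def:main}
Let $x\in\cB$, $r>0$ and $N=\dim_{\mathbb F_q}\ug_{x,r}$.
\begin{enumerate}
\item A \emph{coset at $(x,r)$} is an element of $\ug_{x,-r}$, viewed as a compact open subset of $\g$. We call $r$ its \emph{level}. A coset $e$ is \emph{nilpotent} if it contains a nilpotent element; this agrees with the definition in \cite{CO} by \cite[Lemma 4.1.2]{D1}. Its \emph{lift} $\cL(e)=\cL_{x,-r}(e)$ is then the nilpotent orbit of least dimension that meets it.
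\item A triple $(e,h,y)$ for a nilpotent coset $e$, as in Hypothesis \ref{hyp}(5), grades each $\ug_{x,s}$ by weight spaces $\ug_{x,s}(j)$. Put
$$\Sigma_e=e+\ug_{x,-r}(\le0).$$
The \emph{rational asymptotic cone} $\cone(\Psi)$ of $\Psi\subset\ug_{x,-r}$ consists of the nilpotent $e$ such that $\Sigma_e$ meets $\Psi$ for some choice of triple.
\item Using any one triple for $e$, put
$$\Gamma_e(v)=q^N\sum_{g\in\uG_x,\ gv\in\ug_{x,r}(\le-1)}\chi(-B(e,gv)),\qquad v\in\ug_{x,r}.$$
The \emph{test function} $f_{x,r,e}$ is the inflation of $\Gamma_e\circ\exp^{-1}$ to $G_{x,r}$, extended by zero to $G$. For a function $\theta$ on $\ug_{x,r}$, let $\overline{\WF}(\theta)$ be the set of nilpotent $e$ with $\langle\theta,\Gamma_e\rangle\ne0$.
\item Let $\theta_{\pi,x,r}$ be the character of $\ug_{x,r}\cong G_{x,r}/G_{x,r^+}$ on $V^{G_{x,r^+}}$, and let $\theta^*_{\pi,x,r}$ be its complex conjugate.
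\end{enumerate}
\end{definition}

\begin{theorem}[{Ciubotaru--Okada \cite[\S1.1, \S5.2]{CO}}]\label{thm:main}
Let $\pi$ be an irreducible smooth representation of $G$, and let $r>0$ be a real number with $r\ge\rho(\pi)$.
\begin{enumerate}
\item For every $x\in\cB$ and every nilpotent $e\in\ug_{x,-r}$,
$$\Theta_\pi(f_{x,r,e})\ne0\iff e\in\overline{\WF}(\theta^*_{\pi,x,r})\iff e\in\cone(\supp\FT(\theta^*_{\pi,x,r})).$$
\item Suppose that $\cC\subset\cB$ and that each nilpotent orbit is the lift of a coset at $(x,r)$ for some $x\in\cC$. Then
\begin{align*}
\WF(\pi)&=\max\bigcup_{x\in\cC}\cL_{x,-r}\bigl(\overline{\WF}(\theta^*_{\pi,x,r})\bigr)\\
&=\max\bigcup_{x\in\cC}-\cL_{x,-r}\bigl(\cone(\supp\FT(\theta_{\pi,x,r}))\bigr).
\end{align*}
\end{enumerate}
\end{theorem}

The idea is as follows. A triple for $e$ gives a cocharacter $\lambda$ and a family of cosets $C_t$ at $(x-t\lambda,r+2t)$, for $t\ge0$, all with the same lift. For small $t>0$, the character attached to $C_t$ occurs in $\pi$ exactly when $e$ lies in the cone of part (1). For large integers $t$, its multiplicity is computed by \eqref{eq:lce}. Connectedness of the ray carries the multiplicity formula from one end to the other.

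Several ingredients come from earlier work. The three lemmas of Section \ref{sec:prelim} are due to DeBacker \cite{D1} and Moy--Prasad \cite{MP}, and we include their proofs. Rescaling by powers of $\lambda(\varpi)$ is the method of M\oe glin and Waldspurger \cite{MW}. A small step in the direction of $\lambda$ is used in \cite{D2} and \cite[\S7]{W2}, and by Tsai \cite[\S\S4--5]{T1}, who relates it to Slodowy slices in the setting of Shalika germs. The closing triangularity argument is that of \cite{BM,CO}.

The closest work is Tsai's paper \cite{T2}. Our Proposition \ref{prop:mult}, a special case of homogeneity, is the complex case of his Theorem 1, and the subdivision step in its proof is that of \cite[\S4]{T2}. Tsai allows modular coefficients and does not start from \eqref{eq:lce}. He joins any two cosets with the same lift by conjugating their triples and following a geodesic. He then finds all solutions of the resulting linear relations, using the fact that every orbit is a lift. We avoid these steps by subtracting the two sides of the formula and following a single ray. The same ray then yields the asymptotic cone, which is not considered in \cite{T2}. This shortcut is the contribution of the present paper.

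\medskip

\noindent{\bf Notation.}
Let $\varpi$ be a uniformiser of $F$, generating the maximal ideal $\mathfrak p$ of the ring of integers $\mathfrak O$. Let $\chi$ be a character of $F$ which is trivial on $\mathfrak p$ but not on $\mathfrak O$. We write $gX$ for $\mathrm{Ad}(g)X$ and $\g^Y$ for the centraliser of $Y$. On $\g$ we put $\FT(f)(X)=\int_\g\chi(B(X,Z))f(Z)\,dZ$. On $\ug_{x,r}$ we put
$$\FT(\theta)(\phi)=q^{-N/2}\sum_v\chi(B(\phi,v))\theta(v),\qquad\langle\theta,\theta'\rangle=q^{-N}\sum_v\overline{\theta(v)}\theta'(v).$$

Filtrations are normalised by $\varpi\g_{x,a}=\g_{x,a+1}$. Recall that their jumps are discrete, that $G_{x,0^+}$ acts trivially on $\og_x$, and that $G_{x',0}\subset G_{x,0}$ for $x'$ near $x$. If $x$ lies in the apartment of a maximal split torus $S$ and $\xi\in X_*(S)\otimes\mathbb R$, then by \cite[\S2.3]{D1}
\begin{equation}\label{eq:mp}
\g_{x+\xi,a}=\bigoplus_\alpha\ \g_\alpha\cap\g_{x,a-\alpha(\xi)},
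\end{equation}
where $\alpha$ runs over the weights of $S$ on $\g$, including $0$.

\section{Preliminaries}\label{sec:prelim}

We work under the hypotheses of \cite[\S5]{CO}. These are the existence of an exponential or mock exponential map (see \cite[\S3.2]{D2}), the existence of $B$, and the hypotheses of \cite[\S4.2]{D1}. We use only the following parts of them.

\begin{hypothesis}\label{hyp}
Let $x\in\cB$.
\begin{enumerate}
\item The map $\exp$ is $G$-equivariant and preserves suitably normalised Haar measures. For $s>0$ it maps $\g_{x,s}$ bijectively onto $G_{x,s}$ and induces a group isomorphism $\ug_{x,s}\to G_{x,s}/G_{x,s^+}$.
\item The annihilator of $\g_{x,s}$ under $\chi\circ B$ is $\g_{x,(-s)^+}$.
\item Every nilpotent $X\in\g$ satisfies $(\ad X)^p=0$.
\item For $X\in\g_{x,a}$ and $W\in\g_{x,b}$ with $b>0$, there is $g\in G_{x,b}$ such that $gX\equiv X+[W,X]$ modulo $\g_{x,(a+b)^+}$.
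\item Every nilpotent $e\in\ug_{x,-s}$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,y)$, with $h\in\ug_{x,0}$ and $y\in\ug_{x,s}$, of the following kind. Under it, $\og_x$ is a direct sum of irreducible modules of highest weight at most $p-3$, and the resulting $\mathbb Z$-grading by weights is given by an $\mathbb F_q$-cocharacter of the reductive quotient at $x$. We call this a \emph{triple for $e$}. For $e=0$ we take the zero triple.
\end{enumerate}
\end{hypothesis}

In (5), the sources ask for an adapted cocharacter, whose weights $j$ satisfy $|j|\le p-3$ and reduce to the eigenvalues of $h$. These are the $\mathfrak{sl}_2$-weights, since shifting the weights $n,n-2,\dots,-n$ of a summand by a non-zero multiple of $p$ would break the bound.

\subsection{Lifts}

The next two lemmas are the ones by which $\cL$ is constructed.

\begin{lemma}[{\cite[\S4.3]{D1}}]\label{lem:lift}
Let $(e,h,y)$ be a triple for a nilpotent coset at $(x,s)$. There is a maximal split torus $S$ whose apartment contains $x$, and $\lambda\in X_*(S)$ whose weight spaces $\g(j)$ induce the grading of $\og_x$. Writing $\g_{x,a}(j)=\g_{x,a}\cap\g(j)$, the triple lifts to an $\mathfrak{sl}_2$-triple
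$$E\in\g_{x,-s}(2),\qquad H\in\g_{x,0}(0),\qquad Y\in\g_{x,s}(-2).$$
\end{lemma}

\begin{proof}
Each maximal split torus of the reductive quotient is the reduction of such an $S$ and has the same cocharacters. This gives $\lambda$. Lift $e$ to $E\in\g_{x,-s}(2)$. The maps $(\ad E)^2:\g_{x,a}(-2)\to\g_{x,a-2s}(2)$ are bijective, because they are so on all graded pieces. Let $Y\in\g_{x,s}(-2)$ be the preimage of $-2E$. It lifts $y$. With $H=[E,Y]$ we have $[H,E]=2E$. Finally $(\ad E)^2$ kills $[H,Y]+2Y$, so $[H,Y]=-2Y$.
\end{proof}

\begin{lemma}[{\cite[\S5.2]{D1}}]\label{lem:slice}
Let $(E,H,Y)$ be an $\mathfrak{sl}_2$-triple, possibly zero, with $E\in\g_{x,-s}$ and $Y\in\g_{x,s}$. Put $C=E+\g_{x,(-s)^+}$.
\begin{enumerate}
\item Every element of $C$ is $G_{x,0^+}$-conjugate to an element of $E+\g^Y$.
\item Every nilpotent orbit $\cO$ that meets $C$ satisfies $\cO\ge GE$. In particular $\cL(C)=GE$.
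\item $C\cap GE=G_{x,0^+}E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $A=\ad E\circ\ad Y$ preserves each $\g_{x,a}$ and is diagonalisable with kernel $\g^Y$. By Hypothesis \ref{hyp}(3), its non-zero eigenvalues $\kappa$ have the form $k(n+1-k)$ with $1\le k\le n<p$, so they are units. The projection $\prod_\kappa(1-A/\kappa)$ onto $\g^Y$ thus lies in $1+A\,\mathbb Z_p[A]$, whence
$$\g_{x,a}=(\g^Y\cap\g_{x,a})+[E,\g_{x,a+s}].$$
Put $\mathfrak s=C\cap(E+\g^Y)$. Any $X\in C$ lies in $\mathfrak s+\g_{x,a}$ for some $a>-s$. Then $X\in\mathfrak s+[E,W]$ with $W\in\g_{x,a+s}$. Hypothesis \ref{hyp}(4) gives $g\in G_{x,0^+}$ with $gX\equiv X+[W,E]$ modulo $\g_{x,a^+}$, so that $gX\in\mathfrak s+\g_{x,a^+}$. By repetition, the compact sets $G_{x,0^+}X$ and $\mathfrak s$ come arbitrarily close. Hence they meet.

(2) Let $\gamma$ be the cocharacter with $d\gamma(1)=H$. For $t\in F^\times$, the map $X\mapsto t^2\gamma(t)^{-1}X$ preserves every nilpotent orbit, by the Jacobson--Morozov theorem. It also fixes $E$, preserves $E+\g^Y$, and contracts this slice to $E$ as $t\to0$. By (1), $\cO$ meets the slice, so $E\in\overline\cO$.

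(3) The tangent space $[\g,E]$ of $GE$ is complementary to $\g^Y$, so $E$ is isolated in $GE\cap(E+\g^Y)$. By the contraction it is the only point of this intersection. Now apply (1).
\end{proof}

\subsection{Multiplicities}

Fix $(\pi,V)$ and put $\rho=\rho(\pi)$. A coset $C$ at $(x,s)$ defines a character $\chi_C$ of $G_{x,s}$ by $\chi_C(\exp Z)=\chi(B(X,Z))$, for any $X\in C$. Let $m(C)$ be the multiplicity of $\chi_C$ in $\pi$, and let $f_C=\vol(G_{x,s})^{-1}\overline{\chi_C}$, extended by zero. Then $\pi(f_C)$ is the projection onto the $\chi_C$-eigenspace, and
\begin{equation}\label{eq:m}
m(C)=\Theta_\pi(f_C),\qquad \FT(f_C\circ\exp)=1_C.
\end{equation}
Since $\FT$ is linear, injective and equivariant, $m(C)$ depends only on the set $C$, is invariant under $G$, and is additive when a coset is a finite disjoint union of cosets.

\begin{lemma}[{\cite{MP}}]\label{lem:depth}
If $C$ is a coset at $(x,s)$ with $s>\rho$ and $m(C)\ne0$, then $C$ is nilpotent.
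\end{lemma}

\begin{proof}
By irreducibility the spaces $V^{G_{x',\rho^+}}$, $x'\in\cB$, span $V$. So $\pi(f_C)$ is non-zero on one of them, and then $\chi_C$ is trivial on $G_{x,s}\cap G_{x',\rho^+}$. Taking annihilators gives $C\subset\g_{x,(-s)^+}+\g_{x',-\rho}$, so $C$ contains some $X\in\g_{x',-\rho}$. Write $x'=x+\xi$ in an apartment containing both points. By \eqref{eq:mp}, the components $X_\alpha$ with $\alpha(\xi)\le0$ lie in $\g_{x,-\rho}\subset\g_{x,(-s)^+}$. Hence $C$ contains the nilpotent element $\sum_{\alpha(\xi)>0}X_\alpha$.
\end{proof}

\section{The ray of a nilpotent coset}\label{sec:ray}

\begin{definition}
Let $e$ be a nilpotent coset at $(x,s)$. Choose a triple for $e$, and take $\lambda$ and $(E,H,Y)$ from Lemma \ref{lem:lift}. The \emph{ray} of $e$ is the family
$$x_t=x-t\lambda,\qquad s_t=s+2t,\qquad C_t=E+\g_{x_t,(-s_t)^+}\qquad(t\ge0).$$
\end{definition}

\begin{lemma}\label{lem:ray}
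The ray has the following properties.
\begin{enumerate}
\item We have $E\in\g_{x_t,-s_t}$ and $Y\in\g_{x_t,s_t}$. So $C_t$ is a coset at $(x_t,s_t)$ to which Lemma \ref{lem:slice} applies, and $\cL(C_t)=GE=\cL(e)$.
\item For $n\in\mathbb N$, the set $C_n$ is $G$-conjugate to $\varpi^{-2n}C_0$, a coset at $(x,s+2n)$.
\item Fix $t\ge0$. For $u\ge0$ close enough to $t$, the set $C_u$ is a finite union of cosets at $(x_t,s_t)$, one of which is $C_t$. Moreover $G_{x_u,0^+}\subset G_{x_t,0}$.
\item For small $\varepsilon>0$, the set $C_\varepsilon$ is the union of the cosets in $e+\ug_{x,-s}(\le1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mp} we have $\g_{x_t,a}=\bigoplus_j\g_{x,a+jt}(j)$. This gives (1), and also
\begin{equation}\label{eq:ray}
C_t=E+\bigoplus_j\g_{x,(-s+(j-2)t)^+}(j).
\end{equation}
Part (2) follows because $\varpi^{-2n}\mathrm{Ad}(\lambda(\varpi^n))$ acts on $\g(j)$ by $\varpi^{(j-2)n}$. For $a'$ close to $a$, the lattice $\g_{x,(a')^+}$ equals $\g_{x,a}$ if $a'<a$, and equals $\g_{x,a^+}$ otherwise. Applied to each summand in \eqref{eq:ray}, this gives (4) and the first assertion of (3). The second holds because $x_u$ is near $x_t$.
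\end{proof}

\begin{proposition}\label{prop:mult}
Every coset $C$ of level greater than $\rho$ satisfies
$$m(C)=\sum_\cO c_\cO(\pi)\,\mu_\cO(C).$$
\end{proposition}

\begin{proof}
Let $D(C)$ be the left side minus the right side. Then $D$ is $G$-invariant and additive. By Lemma \ref{lem:depth}, any coset of level greater than $\rho$ on which $D$ is non-zero is nilpotent. Suppose that such cosets exist. Choose one whose lift is maximal, say at $(x,s)$, and let $(C_t)$ be its ray.

Fix $t\ge0$, take $u$ close to $t$, and divide $C_u$ into cosets $C'$ at $(x_t,s_t)$ by Lemma \ref{lem:ray}(3). Suppose that $D(C')\ne0$. Then $C'$ is nilpotent and $\cL(C')$ meets $C_u$, so $\cL(C')\ge GE$ by Lemma \ref{lem:slice}(2). Maximality forces $\cL(C')=GE$. By Lemma \ref{lem:slice}(3) applied to $C_u$, the coset $C'$ contains $gE$ for some $g\in G_{x_u,0^+}\subset G_{x_t,0}$. Thus $C'=gC_t$. Summing over the pieces gives
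$$D(C_u)=k\,D(C_t),$$
where $k\ge1$ is the number of pieces conjugate to $C_t$.

The set $\{t\ge0:D(C_t)\ne0\}$ is therefore open and closed in $[0,\infty)$. It contains $0$, so it contains every $n\in\mathbb N$. By Lemma \ref{lem:ray}(2), $D(\varpi^{-2n}C_0)\ne0$ for all $n$. But for large $n$ the expansion \eqref{eq:lce} holds on $G_{x,s+2n}$, and then \eqref{eq:m} gives $D(\varpi^{-2n}C_0)=0$. This is a contradiction.
\end{proof}

\section{The wave front set}

Fix $r>0$ with $r\ge\rho$. For $x\in\cB$ put
$$\Psi_x=\{\phi\in\ug_{x,-r}:m(\phi)\neq0\}.$$
Since $\theta_{\pi,x,r}=\sum_\phi m(\phi)\,\chi(B(\phi,\cdot))$, we have
\begin{equation}\label{eq:supp}
\supp\FT(\theta^*_{\pi,x,r})=\Psi_x,\qquad\supp\FT(\theta_{\pi,x,r})=-\Psi_x.
\end{equation}

\subsection{The choice of triple}

The cone is defined using all triples for $e$, and the test function using only one. Kostant's conjugacy argument (compare \cite[\S3.4]{CM} and \cite[\S3]{CO}) shows that this makes no difference.

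\begin{lemma}\label{lem:triple}
Whether $\Sigma_e$ meets $\Psi_x$ does not depend on the triple for $e$.
\end{lemma}

\begin{proof}
Let $(e,h,y)$ and $(e,h',y')$ be two triples, and take weights with respect to the first. The element $h'-h=[e,y'-y]$ lies in both the image and the kernel of $\ad e$, so it is a sum of highest weight vectors of positive weight. If it is non-zero, let $z$ be its component of least weight $j$, and lift $z/j$ to $Z\in\g_{x,0}(j)$. The unipotent element $g\in G$ with logarithm $Z$ acts on $\g$ by $\sum_{i<p}(\ad Z)^i/i!$. So it preserves every $\g_{x,a}$, and hence preserves $\Psi_x$. It fixes $e$, and $gh'-h$ has weights greater than $j$.

By repetition we may assume that $h'=h$. Then $y'-y$ is killed by $\ad e$ and has $h$-eigenvalue $-2$. It is zero because the highest weights lie in $[0,p-3]$. The two triples, and with them the two gradings, now agree.
\end{proof}

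\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Taking the trace on $V^{G_{x,r^+}}$ gives
$$\Theta_\pi(f_{x,r,e})=\vol(G_{x,r})\,\langle\theta^*_{\pi,x,r},\Gamma_e\rangle,$$
which proves the first equivalence. The annihilator of $\ug_{x,-r}(\le0)$ is $\ug_{x,r}(\le-1)$. So $\sum_{\phi\in\Sigma_e}\chi(-B(\phi,v))$ equals $|\Sigma_e|\,\chi(-B(e,v))$ for $v\in\ug_{x,r}(\le-1)$, and is zero for other $v$. Consequently
\begin{equation}\label{eq:test}
f_{x,r,e}=b\sum_{g\in\uG_x}\sum_{\phi\in\Sigma_e}f_{g\phi}\qquad\text{with }b>0.
\end{equation}
Hence $\Theta_\pi(f_{x,r,e})$ is a positive multiple of $\sum_{\phi\in\Sigma_e}m(\phi)$, which is non-zero exactly when $\Sigma_e$ meets $\Psi_x$. Now use Lemma \ref{lem:triple} and \eqref{eq:supp}.

(2) Let $e$ be a nilpotent coset at $(x,r)$, with triple $(e,h,y)$ and ray $(C_t)$, and let $\varepsilon>0$ be small. We claim that
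\begin{equation}\label{eq:cone}
e\in\cone(\Psi_x)\iff m(C_\varepsilon)\ne0.
\end{equation}
By Lemma \ref{lem:ray}(4), $m(C_\varepsilon)$ is the sum of the numbers $m(\phi)\ge0$ over the set $e+\ug_{x,-r}(\le1)$, which contains $\Sigma_e$. With Lemma \ref{lem:triple} this proves the forward implication. Conversely, suppose that $\phi\in\Psi_x$ is contained in $C_\varepsilon$. By Lemma \ref{lem:slice}(1) there is $g\in G_{x_\varepsilon,0^+}\subset G_{x,0}$ such that $g\phi$ meets $E+\g^Y$. Then $g\phi-e$ commutes with $y$, so it has weights at most $0$. Thus $g\phi\in\Sigma_e\cap\Psi_x$, and the claim follows.

The coset $C_\varepsilon$ has level $r+2\varepsilon>\rho$, even when $r=\rho$. Proposition \ref{prop:mult} and Lemma \ref{lem:slice}(2) therefore give
\begin{equation}\label{eq:triangular}
m(C_\varepsilon)=\sum_{\cO\ge\cL(e)}c_\cO(\pi)\,\mu_\cO(C_\varepsilon).
\end{equation}
Here $\mu_{\cL(e)}(C_\varepsilon)>0$, since $C_\varepsilon$ is open and contains $E$.

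Put $\mathcal W=\bigcup_{x\in\cC}\cL_{x,-r}(\cone(\Psi_x))$. By \eqref{eq:cone} and \eqref{eq:triangular}, each orbit in $\mathcal W$ lies below an orbit with $c_\cO(\pi)\ne0$, and so below a member of $\WF(\pi)$. Conversely, let $\cO\in\WF(\pi)$, and write $\cO=\cL_{x,-r}(e)$ with $x\in\cC$. The sum \eqref{eq:triangular} then has exactly one non-zero term, so $\cO\in\mathcal W$ by \eqref{eq:cone}. Hence $\WF(\pi)=\max\mathcal W$.

By part (1) and \eqref{eq:supp}, this is the first formula. The triple $(-e,h,-y)$ has the same grading as $(e,h,y)$, so $\cone(-\Psi_x)=-\cone(\Psi_x)$. Since also $\cL(-e)=-\cL(e)$, the second formula follows from \eqref{eq:supp}.
\end{proof}

\begin{remark}
The properties of the test functions proved in \cite[\S5.2]{CO} were not needed, but they can also be read from the ray. The preimage of $\ug_{x,r}(\le-1)$ in $\g_{x,r}$ is $\g_{x_\varepsilon,r^+}$, so $f_{x,r,e}$ is supported on conjugates of $G_{x_\varepsilon,r^+}$. The union of the cosets in $\Sigma_e$ contains $E$ and lies in $C_\varepsilon$. So by \eqref{eq:test}, \eqref{eq:m} and Lemma \ref{lem:slice}(2), the integral $\mu_\cO(\FT(f_{x,r,e}\circ\exp))$ vanishes unless $\cO\ge\cL(e)$, and is positive for $\cO=\cL(e)$.
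\end{remark}

\section{Example}

Let $G=\mathrm{SL}_2(F)$, let $x$ be the vertex fixed by $\mathrm{SL}_2(\mathfrak O)$, and let $r\ge\rho(\pi)$ be a positive integer. Take $E=\varpi^{-r}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\lambda(a)=\mathrm{diag}(a,a^{-1})$. Formula \eqref{eq:ray} reads
$$C_t=\g\cap\varpi^{-r}\begin{pmatrix}\mathfrak p^{1-\lceil2t\rceil}&1+\mathfrak p\\ \mathfrak p^{1-\lceil4t\rceil}&\mathfrak p^{1-\lceil2t\rceil}\end{pmatrix}.$$
For $0<t\le1/4$ this is the union of the $q^2$ cosets $\phi_{a,b}=\varpi^{-r}\left(\begin{smallmatrix}a&1\\b&-a\end{smallmatrix}\right)$, with $a,b\in\mathbb F_q$, which make up $\Sigma_e$. The orbit $\cO=GE$ is regular, so \eqref{eq:triangular} becomes
$$\sum_{a,b\in\mathbb F_q}m(\phi_{a,b})=c_\cO(\pi)\,\mu_\cO(C_{1/4}).$$
Thus $\cO\in\WF(\pi)$ exactly when one of the characters $\chi_{\phi_{a,b}}$ of $G_{x,r}$ occurs in $\pi$.

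\end{document}
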